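# Quantization commutes with reduction for log symplectic manifolds, without properness or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Loizides, Sjamaar and Song proved $[Q,R]=0$ for compact Hamiltonian log symplectic manifolds, assuming that the momentum map is proper and that the group acts freely on its zero level. We remove both hypotheses. We construct a degree one modification along the divisor that preserves the quantization, has a proper momentum map, and compactifies all the reduced spaces. At singular levels we prove a shift desingularization formula. In contrast with the symplectic case, each component of the level set needs its own shift.

## 1. Introduction

### 1.1 Setting

Let $G$ be a compact connected Lie group. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. Let $\mathfrak z$ be the centre and $\mathfrak t_+$ a closed Weyl chamber. Put $X_M(m)=\frac{d}{dt}\big|_0\exp(-tX)m$. For a $\mathfrak g$-valued map $\Phi$, write $\Phi^X=\langle\Phi,X\rangle$, and let $\Phi_+(m)\in\mathfrak t_+$ be the conjugate of $\Phi(m)$.

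Let $M$ be a closed $G$-manifold with invariant functions $f_1,\dots,f_r$. We assume that at each point the differentials of those $f_i$ that vanish are linearly independent. (Defining functions of invariant hypersurfaces can be made invariant by averaging, since $G$ is connected.) The hypersurfaces $Z_i=f_i^{-1}(0)$ may be disconnected. Put $Z=\bigcup Z_i$.

The log tangent bundle $A$ has as its sections the vector fields tangent to every $Z_i$. Let $\rho:A\to TM$ be its anchor. A *log symplectic form* is a closed nondegenerate section $\omega$ of $\wedge^2A^*$, which we assume invariant.

A *momentum map* is an equivariant map $\mu:M\setminus Z\to\mathfrak g$ with $\iota(X_M)\omega=-d\mu^X$, such that
$$\mu+\sum_{i:\,f_i(m)=0}c_i(m)\log|f_i|$$
extends smoothly near each point $m$. Here the $c_i:Z_i\to\mathfrak z$ are locally constant. Up to sign they are the modular weights. Thus $\mu$ is smooth on the complement $M^\circ$ of the components with nonzero weight. Level sets and properness always refer to $\mu:M^\circ\to\mathfrak g$.

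We call an equivariant Hermitian line bundle $L$ *prequantum* if

**(K)** for $m\in M\setminus Z$, each $X\in\mathfrak g_m$ acts on $L_m$ by $2\pi i\,\mu^X(m)$.

The prequantum bundles of [LLSS] satisfy (K). Indeed, their Kostant momentum map differs from $\mu$ by multiples of the $c_i$ supported in invariant tubular neighbourhoods of the $Z_i$. There $c_i$ is orthogonal to all stabilizers, because $\pm\langle c_i,X\rangle$ is the contraction of $X_M|_{Z_i}$ with the residue of $\omega$.

The map $a\mapsto\big(\rho a,(\tfrac{df_i}{f_i}(a))_i\big)$ gives an exact sequence
$$0\to A\to TM\oplus\mathbb R^r\xrightarrow{\,e\,}\mathbb R^r\to0,\qquad e(v,h)_i=h_if_i-df_i(v).\tag{1}$$
Choose an invariant splitting and an invariant $\omega$-compatible complex structure $J$ on $A$. They give a stable complex structure $TM\oplus\mathbb C^r\cong A\oplus\mathbb C^r$, unique up to homotopy. Off $Z$, its orientation is $\operatorname{sgn}(f_1\cdots f_r)$ times the symplectic one.

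Let $S$ be the associated spinor module. The *quantization* $Q(M,L)\in R(G)$ is the index of the Dirac operator on $S\otimes L$. By the index theorem,
$$\operatorname{ch}Q(M,L)=\int_M\operatorname{Td}_G(A)\operatorname{ch}_G(L)\ \in\ \prod_kH^{2k}(BG;\mathbb Q).\tag{2}$$
Since $G$ is connected, (2) determines $Q(M,L)$. Hence $Q(M,L)$ is the quantization of [LLSS] for the same orientation. We use the same Dirac index for reduced orbifolds, and write $L$ for all bundles induced by $L$.

### 1.2 Previous results

For $Z=\emptyset$, the $[Q,R]=0$ theorem is due to Meinrenken [M], and at singular levels to Meinrenken and Sjamaar [MS]. For divisors without crossings and with nonzero weights, Guillemin, Miranda and Weitsman [GMW] defined a formal quantization. Braverman, Loizides and Song [BLS] then proved $[Q,R]=0$ in that setting.

With crossings, Lin, Loizides, Sjamaar and Song [LLSS] proved that $Q(M,L)^G=Q(M_0,L)$, where $M_0=\mu^{-1}(0)/G$, under two hypotheses:

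1. $\mu$ is proper;
2. $G$ acts freely on $\mu^{-1}(0)$.

They sketch the locally free case. They also remark, without proof, that singular levels can be treated by shifting to a nearby weakly regular value.

The most recent extension I know of is by Haj Saeedi Sadegh [H], who allows poles of order $k$ of odd leading type. His theorem keeps hypothesis 2. It also assumes a strong convexity condition, which for $k=1$ is equivalent to hypothesis 1.

Properness is a real restriction. It fails for $(M,\omega)\times(M,-\omega)$ whenever $M$ has a nonzero weight. Without it $M_0$ can be noncompact, and then $Q(M_0,L)$ is not defined in [LLSS].

### 1.3 New results

In Theorems A and B, $(M,\omega,\mu,L)$ is as in §1.1 and each $c_i$ is constant. This is automatic if the $Z_i$ are connected, as in [LLSS]. There is no other hypothesis.

**Theorem A.** *There are a closed Hamiltonian log symplectic $G$-manifold $(\widehat M,\hat\omega,\hat\mu)$ as in §1.1, with $\hat\mu$ proper, and an equivariant $C^1$ map $b:\widehat M\to M$, with the following properties.*

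*(a) The set $b^{-1}(M^\circ)$ is the complement of a union of hypersurfaces of the divisor. The map $b$ takes it diffeomorphically onto $M^\circ$, preserving forms, momentum maps and orientations.*

*(b) The differential $db$ extends to an isomorphism $\hat A\cong b^*A$. The bundle $b^*L$ is prequantum, and $Q(\widehat M,b^*L)=Q(M,L)$.*

*(c) For every $\xi$, the set $\mu^{-1}(\xi)$ is open and dense in the compact set $\hat\mu^{-1}(\xi)$. The same stabilizer groups occur in both.*

Call a value $\xi$ of a smooth map $\Phi$ *clean* if $\Phi^{-1}(\xi)$ is a submanifold with tangent bundle $\ker d\Phi$.

**Theorem B.**

*(a) If $G$ acts locally freely on $\mu^{-1}(0)$, then $\widehat M_0=\hat\mu^{-1}(0)/G$ is a compact log symplectic orbifold containing $M_0$ as a dense open subset, and*
$$Q(M,L)^G=Q(\widehat M_0,L).$$

*(b) Suppose $G$ acts freely on $\mu^{-1}(0)$. Then $\widehat M_0$ is a manifold. On the open subset of $M$ where stabilizers are finite, let $\alpha$ be any closed basic form representing $\operatorname{Td}_G(A)\operatorname{Td}_G(\mathfrak g_{\mathbb C})^{-1}\operatorname{ch}_G(L)$. Then*
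$$Q(M,L)^G=\int_{M_0}\alpha,$$
*and the integral converges absolutely.*

*(c) In general, $\hat\mu^{-1}(0)$ has finitely many components $C$. Choose disjoint invariant open neighbourhoods $U_C$ of them. Near $0$, the clean values of $\hat\mu|_{U_C}$ are dense in $\hat\mu(U_C)$. For any sufficiently small clean values $\xi_C\in\hat\mu(U_C)$,*
$$Q(M,L)^G=\sum_CQ\Big(\big(U_C\cap\hat\mu^{-1}(\xi_C)\big)/G_{\xi_C},\,L\Big).$$
*The spaces on the right are compact log symplectic orbifolds.*

If $\mu^{-1}(0)$ is compact, then $\widehat M_0=M_0$ by Theorem A(c). So part (a) contains the theorem of [LLSS]. The formula in (b) does not involve the compactification. In (c), a single shift for all components can give the wrong answer (Example 6.2). Multiplicities of the other irreducible representations follow as usual, by taking the product with an integral coadjoint orbit.

Section 5 contains two extensions. Corollary 5.1 replaces the existence of defining functions by orientability. Corollary 5.2 treats singular levels for poles of any order $k$. For $k>1$ we do not remove the convexity condition of [H].

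## 2. A normal form

**Lemma 2.1.** *After multiplying each $f_i$ by a positive invariant function, there are invariant vector fields $V_i$ on $T_i=\{|f_i|<1\}$ such that*
$$V_if_j=\delta_{ij}\ \text{ and }\ [V_i,V_j]=0\ \text{ on }T_i\cap T_j,\qquad \mathcal L_{f_iV_i}\omega=0\ \text{ on }T_i.$$

*Proof.* By compactness and rescaling, it suffices to obtain these identities near $Z_i\cap Z_j$ and near $Z_i$ respectively.

*Commuting collars.* Suppose $V_1,\dots,V_{k-1}$ satisfy the first two identities. Let $m\in Z_k$ and $I=\{i:f_i(m)=0\}$. There is a chart centred at $m$, avoiding the other hypersurfaces, whose coordinates include $(f_i)_{i\in I}$ and in which $V_j=\partial/\partial f_j$ for $j\in I$, $j<k$. In this chart $\partial/\partial f_k$ has the properties required of $V_k$.

Take bump functions in these charts that are products of one-variable functions, each constant near $0$. They are annihilated by $V_j$ near $Z_j$ for $j<k$, and so is the resulting finite partition of unity near $Z_k$. Patching the local fields and averaging over $G$ gives $V_k$.

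*Invariance of $\omega$.* Fix $i$ and put $E=f_iV_i$. Let $R_\lambda$ multiply the collar coordinate $f_i$ by $\lambda$. On log forms, $R_\lambda^*$ fixes $df_i/f_i$ and extends smoothly to $\lambda=0$.

The section $\gamma=\iota_E\omega-R_0^*\iota_E\omega$ of $A^*$ vanishes on $Z_i$. It satisfies $d\gamma=\mathcal L_E\omega$, because $R_0^*\mathcal L_E\omega=0$. Hence
$$\eta=\int_0^1R_\lambda^*\gamma\,\frac{d\lambda}{\lambda}$$
is a smooth log form with $d\eta=\omega-R_0^*\omega$. Both $\eta$ and $d\eta$ vanish on $Z_i$.

Let $\chi$ be a bump function equal to $1$ near $0$, and put $\omega'=\omega-d(\chi(f_i/\delta)\eta)$. Near $Z_i$ this form equals $R_0^*\omega$, which is $E$-invariant. The section
$$d\big(\chi(f_i/\delta)\big)=(f_i/\delta)\,\chi'(f_i/\delta)\,\frac{df_i}{f_i}$$
of $A^*$ is bounded uniformly in $\delta$. Therefore $\omega'-\omega=O(\delta)$. The operation $\omega\mapsto\omega'$ preserves invariance under $f_jV_j$ near $Z_j$, since the collars commute.

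Performing this for $i=1,\dots,r$ gives a form $\omega+d\theta$ with all the required invariances. Here $\theta$ is $G$-invariant, and we can arrange that $\omega+t\,d\theta$ is nondegenerate for $0\le t\le1$. Moser's vector field is then an invariant section of $A$. Its flow gives an equivariant diffeomorphism $\phi$ that preserves each $Z_i$ and its sides, with $\phi^*(\omega+d\theta)=\omega$. Replace $(f_i,V_i)$ by $(\phi^*f_i,\phi^*V_i)$. ∎

Put $Z_I=\bigcap_{i\in I}Z_i$. The flows of the $V_i$ give mutually compatible identifications
$$\bigcap_{i\in I}T_i=Z_I\times(-1,1)^I,$$
with coordinates $(z,x)$ and $x_i=f_i$. The group acts on $z$ only, and the other hypersurfaces are pulled back from $Z_I$. On this set,
$$\omega=\omega_I+\sum_{i\in I}\frac{dx_i}{x_i}\wedge\alpha_i+\sum_{i<j}a_{ij}\frac{dx_i}{x_i}\wedge\frac{dx_j}{x_j},\qquad \mu=\mu_I-\sum_{i\in I}c_i\log|x_i|,\tag{3}$$
where $\omega_I,\alpha_i,a_{ij},\mu_I$ are pulled back from $Z_I$. To obtain the second formula, note that $x_i\partial_{x_i}\mu^X=-\omega(X_M,x_i\partial_{x_i})$ is independent of $x$ and equals $-\langle c_i,X\rangle$ at $x_i=0$.

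## 3. Proof of Theorem A

Order the hypersurfaces so that $c_i\ne0$ exactly when $i\le s$. Define $c:\mathbb R^s\to\mathfrak z$ by $c(v)=\sum v_ic_i$.

We subdivide the orthant $\mathbb R^s_{\ge0}$ along $\ker c$ and use monomial charts. These are in the spirit of generalized blow-ups [KM] and topological toric manifolds [IFM]. The ordinary real blow-up of a double crossing destroys orientability, so the chambers must be glued differently. A colouring of the fan prescribes the gluing.

### 3.1 A coloured fan

Repairing colourings by stellar subdivision is a known technique [W, IKN]. We need a version in which the colours respect the faces of the orthant.

**Lemma 3.1.** *There is a finite simplicial fan $\Sigma$ with support $\mathbb R^s_{\ge0}$, not necessarily rational, and a colouring of its rays by $1,\dots,s$, such that:*

1. *$\ker c\cap\mathbb R^s_{\ge0}$ is a union of cones;*
2. *the rays of each cone have distinct colours;*
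3. *a generator $v$ of a ray of colour $j$ has $v_j>0$.*

*Proof.* Cut the orthant by finitely many hyperplanes with intersection $\ker c$, and subdivide barycentrically. Property 1 then holds, and it survives further subdivision.

We attach to each ray generator $v$ a label $\ell(v)\in\mathbb R^s$, subject to two conditions. The labels of the rays of each cone are linearly independent, and $\operatorname{supp}\ell(v)\subset\operatorname{supp}v$. Initially $\ell(v)=v$. Colour $v$ by the index of the first nonzero entry of $\ell(v)$. This ensures property 3.

Suppose that a two-dimensional cone has generators $v,v'$ of the same colour $j$. Make the stellar subdivision at $v+v'$, and set
$$\ell(v+v')=\ell(v)/\ell(v)_j-\ell(v')/\ell(v')_j.$$
Each new maximal cone arises from an old one containing both $v$ and $v'$, by replacing one of them with $v+v'$. So both conditions on labels persist. The new ray has colour greater than $j$.

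Let $n_i$ be the number of two-dimensional cones with both rays of colour $i$. The step lowers $n_j$ and leaves $n_i$ unchanged for $i<j$. Thus $(n_1,\dots,n_s)$ decreases lexicographically, and the process ends with property 2. ∎

Rescale the generators so that all their nonzero entries are at least $2$. For $I\subset\{1,\dots,s\}$, let $\Sigma_I$ be the subfan with support $\mathbb R^I_{\ge0}$. Each maximal cone of $\Sigma_I$ has exactly one generator $v^j$ of each colour $j\in I$.

### 3.2 The local model

Write $\mathbb R^*=\mathbb R\setminus\{0\}$. A basis $v=(v^j)_{j\in I}$ of $\mathbb R^I$ defines a diffeomorphism $\pi_v:y\mapsto x$ of $(\mathbb R^*)^I$ by
$$x_i=\operatorname{sgn}(y_i)\prod_{j\in I}|y_j|^{v^j_i}.\tag{4}$$
In the coordinates $t_i=-\log|x_i|$ and $u_j=-\log|y_j|$, it reads $t=\sum u_jv^j$.

If two bases satisfy $v^j=v'^j$ for $j\in I_0$, then $\pi_{v'}^{-1}\pi_v$ has the form
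$$y'_j=y_j\prod_{k\in I\setminus I_0}|y_k|^{b_{jk}}\tag{5}$$
with real exponents. Its inverse has the same form. So it extends to a diffeomorphism of $\mathbb R^{I_0}\times(\mathbb R^*)^{I\setminus I_0}$.

For each maximal cone $\sigma$ of $\Sigma_I$, take a chart $Y_\sigma=\mathbb R^I$, and index the generators of $\sigma$ by their colours. Glue $Y_\sigma$ to $Y_{\sigma'}$ by (5), where $I_0$ is the set of colours of their common rays.

For $y\in Y_\sigma$, let $\tau(y)$ be the cone spanned by the $v^j$ with $y_j=0$. The point $y$ is glued to a point of $Y_{\sigma'}$ exactly when $\tau(y)\subset\sigma'$, and the gluing preserves $\tau(y)$. The cocycle condition holds by density of $(\mathbb R^*)^I$. Call the resulting space $Y_I$.

Since $v^i_i\ge2$ and all exponents in (4) are $0$ or at least $2$, formula (4) extends to a $C^1$ map $\pi_I:Y_I\to\mathbb R^I$. It is a diffeomorphism over $(\mathbb R^*)^I$.

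**Lemma 3.2.** *The space $Y_I$ is Hausdorff, and $\pi_I$ is proper over $(-1,1)^I$. For $I'\subset I$, the identity of $(\mathbb R^*)^I$ extends to a diffeomorphism*
$$\pi_I^{-1}\big(\mathbb R^{I'}\times(\mathbb R^*)^{I\setminus I'}\big)\cong Y_{I'}\times(\mathbb R^*)^{I\setminus I'}.$$

*Proof.* Suppose $y\in Y_\sigma$ and $y'\in Y_{\sigma'}$ cannot be separated. Then some sequence in $(\mathbb R^*)^I$ converges to both. Along it, $\sum u_jv^j=\sum u'_jv'^j$, with all $u_j,u'_j$ bounded below.

The two cones meet in a common face. So there is a linear functional that is zero on the common generators, positive on the other generators of $\sigma$, and negative on the other generators of $\sigma'$. Applying it shows that $u_j$ is bounded whenever $v^j\notin\sigma'$. Thus $y$ lies in the overlap of the two charts, and $y=y'$.

The cones cover the orthant. Hence the compact cubes $\{|y_j|\le1\}$ of the charts cover a dense subset of the open set $\pi_I^{-1}((-1,1)^I)$. Their union is closed, so they cover all of it. This proves properness.

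The left side of the last assertion consists of the points with $\tau(y)\in\Sigma_{I'}$. Let $\tau$ be a maximal cone of $\Sigma_{I'}$, contained in a maximal cone $\sigma$ of $\Sigma_I$. Apply (5), with $I_0=I'$, to the basis of $\sigma$ and to the basis formed by the generators of $\tau$ and the standard vectors indexed by $I\setminus I'$. This gives the diffeomorphism chart by chart. These maps, and their inverses, agree on overlaps by density. ∎

### 3.3 The manifold $\widehat M$

For $I\subset\{1,\dots,s\}$, put
$$Z_I^\circ=Z_I\setminus\bigcup_{j\le s,\ j\notin I}Z_j,\qquad M_I=Z_I^\circ\times(-1,1)^I.$$
The sets $M_I$ form an open cover of $M$, with $M_\emptyset=M^\circ$ and $M_I\cap M_{I'}\subset M_{I\cap I'}$. Put
$$W_I=Z_I^\circ\times\pi_I^{-1}\big((-1,1)^I\big),\qquad b_I=\mathrm{id}\times\pi_I:W_I\to M_I.$$

Compare both $W_I$ and $W_{I'}$ with $W_{I\cap I'}$, using Lemma 3.2 and the compatibility of the collars. This shows that the identity over $M^\circ$ extends to a diffeomorphism between the parts of $W_I$ and $W_{I'}$ lying over $M_I\cap M_{I'}$. These extensions are unique, so they satisfy the cocycle condition.

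We obtain a smooth $G$-manifold $\widehat M$ and an equivariant $C^1$ map $b:\widehat M\to M$ with $b^{-1}(M_I)=W_I$. By Lemma 3.2, $\widehat M$ is Hausdorff and compact. The map $b$ preserves stabilizers, because $G$ acts only on the factor $Z_I^\circ$.

*The divisor.* For $j\le r$, consider in a chart $(z,y)$ of $W_I$ the function $y_j$ if $j\in I$, and the function $f_j(z)$ if $j\notin I$. Over $M^\circ$ these functions have the sign of $f_j\circ b$. On overlaps they differ by positive smooth factors, by (5) and the product structure of the collars. An invariant partition of unity patches them into a defining function $\hat f_j$. The functions $\hat f_1,\dots,\hat f_r$ satisfy the normal crossing condition, and $b^{-1}(M^\circ)=\{\hat f_1\cdots\hat f_s\ne0\}$.

*The form and the momentum map.* By (4),
$$b^*\frac{dx_i}{x_i}=\sum_jv^j_i\,\frac{dy_j}{y_j},$$
and the matrix $(v^j_i)$ is constant and invertible. Hence $db$ extends to a continuous equivariant isomorphism $\hat A\cong b^*A$. By (3), $b^*\omega$ extends to a smooth log symplectic form $\hat\omega$, with momentum map
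$$\hat\mu=\mu_I(z)-\sum_{j\in I}c(v^j)\log|y_j|.\tag{6}$$
The signs of $\hat f_j$ and $f_j\circ b$ agree over $M^\circ$, so $b$ preserves orientation there. This proves (a).

*Properness.* Fix a cone of $\Sigma$ and consider those of its generators with $c(v^j)\ne0$. No nontrivial nonnegative combination $\sum a_jv^j$ of them lies in $\ker c$. Otherwise, by property 1 of Lemma 3.1, the whole cone spanned by the $v^j$ with $a_j>0$ would lie in $\ker c$.

Therefore $|\sum a_jc(v^j)|\ge\delta\sum a_j$ for some $\delta>0$ and all $a_j\ge0$. By (6), $|\hat\mu|$ tends to infinity at every point of $\widehat M\setminus\widehat M^\circ$. So $\hat\mu$ is proper.

*Proof of (b).* Give $b^*L$ a compatible smooth equivariant structure. It inherits (K). The map $b$ has degree one over each component of $M$, so $b_*1=1$ in $H_G^0(M)$. Formula (2) and the projection formula give $Q(\widehat M,b^*L)=Q(M,L)$.

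*Proof of (c).* At a point of $\widehat M^\circ$, each vanishing coordinate $y_j$ has $c(v^j)=0$. Give these coordinates small nonzero values. The point moves into $b^{-1}(M^\circ)$, and by (6) neither $\hat\mu$ nor the stabilizer changes. ∎

## 4. Singular reduction

We prove a statement that uses only the following data on a $G$-manifold $M$.

**(H1)** $A$ is the kernel of an invariant surjective bundle map $e:TM\oplus\mathbb R^r\to\mathbb R^r$. It contains the sections $(X_M,0)$, again written $X_M$, and carries an invariant fibrewise symplectic form $\omega$. We write $\rho:A\to TM$ for the projection.

**(H2)** $\Phi:M\to\mathfrak g$ is a smooth equivariant momentum map for a smooth closed invariant two-form $\varpi$, which may be degenerate.

**(H3)** The identity $\omega(X_M,a)=-d\Phi^X(\rho a)$ holds on $M$ for $X\in[\mathfrak g,\mathfrak g]$. It holds for all $X\in\mathfrak g$ on an invariant open neighbourhood $M'$ of $\Phi^{-1}(0)$.

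As in §1.1, (H1) determines a spinor module $S$. The weights of $\mathfrak g_m$ on $S_m$ are those on $\wedge_{\mathbb C}A_m$.

**Theorem 4.1.** *Let $M$ be closed and satisfy (H1)–(H3). Let $L$ be an equivariant line bundle such that, for every $m$, each $X\in\mathfrak g_m$ acts on $L_m$ by $2\pi i\,\Phi^X(m)$. Then the finiteness statement, the density statement and the formula of Theorem B(c) hold with $\Phi$ in place of $\hat\mu$. The reduced orbifolds carry the stable complex structures constructed below.*

The proof follows Paradan's deformation method [P, PV1]. The global connectedness and convexity theorems used in the symplectic case fail here. Lemmas 4.4 and 4.5 replace them.

### 4.1 Index theory

Write $\operatorname{cl}$ for Clifford multiplication, and identify covectors $\zeta$ with vectors by an invariant metric. We use two known results.

**(I1)** (Atiyah [A, Lectures 3 and 4].) The index of transversally elliptic symbols is invariant under homotopy and excision. It is multiplicative under products with elliptic symbols on closed manifolds. It is also preserved by pushforward along the embedding of a compact invariant submanifold. This pushforward is the product with the Bott symbol $\operatorname{cl}(w+iu)$ on $\wedge(\nu\otimes\mathbb C)$, where $w$ is a point of the normal bundle $\nu$ and $u$ is a vertical covector.

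**(I2)** (Paradan–Vergne [PV1, Theorem 8.6], [PV2, §4].) Suppose that $\Phi$ satisfies (H2) and that the vector field $\kappa(m)=\Phi(m)_M(m)$ has compact zero set. This set is a finite disjoint union of the sets $G\cdot(M^\beta\cap\Phi^{-1}(\beta))$, with $\beta\in\mathfrak t_+$. For a graded equivariant Clifford module $\mathcal E$, the symbol $\operatorname{cl}(\zeta-\kappa)$ is transversally elliptic. Its index is the sum of the indices $Q_\beta$ localized at these sets. For $\beta\ne0$,
$$Q_\beta=\operatorname{Ind}_{G_\beta}^G\Big(Q^{\rm loc}_{G_\beta}\big(M^\beta,\ \mathcal E_\beta\otimes\operatorname{Sym}\nu_\beta\big)\otimes\wedge(\mathfrak g/\mathfrak g_\beta)_{\mathbb C}\Big).$$
Here the inner index is localized at $M^\beta\cap\Phi^{-1}(\beta)$. The normal bundle $\nu_\beta$ has the complex structure that makes $\beta/i$ positive, and $\mathcal E|_{M^\beta}=\mathcal E_\beta\otimes\wedge\overline{\nu_\beta}$.

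Let $\operatorname{tr}^+_\beta$ denote the sum of the positive eigenvalues of $\beta/i$. For $\mathcal E=S\otimes L$, the operator $\beta/i$ acts on $\mathcal E_\beta$ by its largest eigenvalue on $\mathcal E$. Since $\beta$ acts trivially on $M^\beta$, Frobenius reciprocity gives $Q_\beta^G=0$ provided that
$$(\beta/i)|_{L_m}+\operatorname{tr}^+_\beta A_m-\operatorname{tr}^+_\beta\mathfrak g_{\mathbb C}>0\qquad\text{for all }m\in M^\beta\cap\Phi^{-1}(\beta).\tag{7}$$

### 4.2 Two lemmas that do not need compactness of $M$

**Lemma 4.2.** *Assume (H1)–(H3). Let $\beta\in\mathfrak g_m$ and $\nu=\beta\cdot T_mM$. Then $\nu=\beta\cdot A_m$, and the following hold.*

*(a) If $m\in M'$, the Hessian of $\Phi^\beta$ on $\nu$ is $\omega(\beta v,w)=\varpi(\beta v,w)$, and it is nondegenerate.*

*(b) If $\Phi(m)=\beta\ne0$, then $\operatorname{tr}^+_\beta A_m\ge\operatorname{tr}^+_\beta\mathfrak g_{\mathbb C}$. If equality holds and $m\in M'$, then $m$ is a local minimum of $|\Phi|$.*

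*Proof.* The group acts trivially on $\mathbb R^r$. So the nonzero weight spaces of $\beta$ in $T_mM\oplus\mathbb R^r$ lie both in $T_mM$ and in $\ker e$. This gives $\nu=\beta\cdot A_m$, which is a symplectic subspace of $A_m$.

By (H2), $d\Phi^\beta$ vanishes on $M^\beta$. The derivative of $\beta_M$ at $m$ is $v\mapsto-\beta v$. Differentiating the two momentum identities gives (a).

For (b), put $\mathfrak q=[\beta,\mathfrak g]$ and $q(v)=\omega(v,\beta v)$. For $X\in\mathfrak q$, equivariance and (H3) give
$$q(X_M)=\omega(X_M,[\beta,X]_M)=-\langle[\beta,[\beta,X]],X\rangle=|[\beta,X]|^2.$$
So $\mathfrak q$ embeds in $\nu$ as a subspace on which $q$ is positive definite, and the embedding commutes with $\beta$.

For $a>0$, let $d_a$ and $d'_a$ be the multiplicities of the eigenvalue $a$ of $\beta/i$ on $A_m$ and on $\mathfrak g_{\mathbb C}$. The positive index of $q$ on $\ker(\beta^2+a^2)\subset A_m$ is $2d_a$. The corresponding subspace of $\mathfrak q$ has dimension $2d'_a$. Hence $d_a\ge d'_a$, which proves the inequality.

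For the equality case we argue as in [Ki]. If equality holds, then $d_a=d'_a$ for all $a$. By (a), $\mathfrak q\cdot m$ is then a maximal negative subspace for the Hessian $-q$ of $\Phi^\beta$. By the Morse–Bott lemma, there is a submanifold $F$ through $m$, transverse to $\mathfrak q\cdot m$, on which $\Phi^\beta\ge|\beta|^2$. Then $|\Phi|\ge|\beta|$ on $F$, and hence on $G\cdot F$, which is a neighbourhood of $m$. ∎

**Lemma 4.3.** *Assume (H1)–(H3). Suppose that $0$ is a clean value, that $P=\Phi^{-1}(0)$ is compact, and that $\mathfrak g_m$ acts trivially on $L_m$ for $m\in P$. Then $P/G$ is a stably complex orbifold, and the invariant part of the index localized at $P$ is $Q(P/G,L)$.*

*Proof.* For $m\in P$, (H2) gives $\operatorname{im}d\Phi_m\subset\mathfrak g_m^\perp$, and (H3) gives $d\Phi(\rho A_m)=\mathfrak g_m^\perp$. Hence $\dim\mathfrak g_m$ is locally constant on $P$, and $TP+\rho A=TM$ along $P$.

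The orbit directions therefore form a bundle $\mathcal V$, and $P/G$ is an orbifold. Its tangent bundle pulls back to $\mathcal H=TP/\mathcal V$. By (H3), $\mathcal V^\omega=\rho^{-1}(TP)\supset\mathcal V$. Put $A_0=\mathcal V^\omega/\mathcal V$. Then
$$0\to A_0\to\mathcal H\oplus\mathbb R^r\to\mathbb R^r\to0\tag{8}$$
is exact, and it defines a spinor module $S_0$ for $\mathcal H$. The stabilizer algebras act trivially on $\mathcal H$, and hence on $A_0$ and $S_0$. So these bundles and $L$ descend to $P/G$.

In the log symplectic case, with $\Phi=\mu$ near $P$, the submanifold $P$ is transverse to all the $Z_I$. The sequence (8) is then the sequence (1) of the reduced log symplectic orbifold (compare [LLSS2]).

We have $A|_P=A_0\oplus\mathcal V\oplus J\mathcal V$. Along $P$, choose the splitting of $e$ with values in $TP\oplus\mathbb R^r$. The isomorphism $A\oplus\mathbb R^r\to TM\oplus\mathbb R^r$ then maps the flag $\mathcal V\subset\mathcal V^\omega\oplus\mathbb R^r$ to the flag $\mathcal V\subset TP\oplus\mathbb R^r$. It is homotopic to its associated graded map. Thus, up to homotopy,
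$$TM|_P=\mathcal H\oplus\mathcal V\oplus J\mathcal V,\qquad S|_P=S_0\otimes\wedge(\mathcal V\otimes\mathbb C),$$
with $J\mathcal V$ as the normal bundle.

Parametrize a tubular neighbourhood by the normal vectors $Jw$, $w\in\mathcal V$, and pull back these decompositions to it. Along $P$ we have $d\Phi^X(\rho Jw)=-\omega(X_M,Jw)$. It follows that
$$\kappa=-Bw+O(|w|^2),$$
where $B\in\operatorname{End}\mathcal V$ is the action map $\mathfrak g\to\mathcal V$ composed with its adjoint. In particular $B$ is positive definite.

Consider the symbols
$$\operatorname{cl}\big(\zeta_{\mathcal H}+\zeta_{J\mathcal V}+t(\zeta_{\mathcal V}-\kappa)+(1-t)w\big),\qquad0\le t\le1.$$
Suppose that $\zeta$ is conormal to the orbits and that the argument of $\operatorname{cl}$ vanishes. The first condition gives $|\zeta_{\mathcal V}|=O(|w||\zeta|)$, and the second gives $\zeta_{\mathcal H},\zeta_{J\mathcal V}=O(|w|^2)$. The $\mathcal V$-component then gives $(tB+1-t)w=O(|w|^2)$. In a small tube this forces $w=0$ and $\zeta=0$. So the family is a homotopy of transversally elliptic symbols.

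At $t=1$ it is the localized symbol. At $t=0$ it is the product of $\operatorname{cl}(\zeta_{\mathcal H})$ with the Bott symbol. By (I1), its index is that of the horizontal Dirac operator on $S_0\otimes L\to P$. On invariant sections, this is the Dirac operator of $P/G$. ∎

### 4.3 Convexity near a component of the zero level

From now on $M$ is as in Theorem 4.1. We use the following theorem of Knop [Kn, Theorems 2.2 and 5.1], which builds on work of Sjamaar. Every orbit in a symplectic Hamiltonian $G$-manifold has arbitrarily small invariant open neighbourhoods on which $\Phi_+$ has convex image, has connected fibres, and is open onto its image.

Let $B_\delta\subset\mathfrak g$ be the open ball of radius $\delta$ about $0$.

**Lemma 4.4.** *The set $\Phi^{-1}(0)$ has finitely many components. For each component $C$ there are $\delta>0$ and an invariant open set $U\subset M'$, with $U\cap\Phi^{-1}(0)=C$, such that:*

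1. *$\Phi:U\to B_\delta$ is proper;*
2. *$\Phi(m)\perp\mathfrak g_m$ for all $m\in U$;*
3. *$\Delta=\Phi_+(U)$ is convex, and $\Phi_+:U\to\Delta$ is open;*
4. *the clean values of $\Phi|_U$ are dense in $\Phi(U)$.*

*Proof.* Let $m\in C$ and $D=\ker\varpi_m$. By Lemma 4.2(a), $\beta D=0$ for every $\beta\in\mathfrak g_m$. So the identity component $H$ of $G_m$ acts trivially on $D$. Moreover $D\cap\mathfrak g\cdot m=0$: if $X_M(m)\in D$, then $d\Phi^X_m=0$, and (H3) gives $X_M(m)=0$.

Choose a $G_m$-invariant complement $V$ to $\mathfrak g\cdot m$ that contains $D$, and a tube $G\times_{G_m}V\subset M'$. Property 2 holds in this tube. Indeed, if $X$ fixes $[g,v]$, then it fixes the path $[g,tv]$. The function $\Phi^X$ is constant along this path, so it is zero there.

An equivariant projection $V\to D$ defines a $G$-invariant map $u:G\times_HV\to D$. On $(G\times_HV)\times D^*$, with $y$ the coordinate on $D^*$, consider the closed invariant form
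$$p^*\varpi+\sum_adu_a\wedge dy_a.$$
Here $p$ is the natural map to $M$, which is open. This form has momentum map $\Phi\circ p$, and it is nondegenerate at the base point.

Apply Knop's theorem near that point and take the image under $p$. We obtain an invariant open neighbourhood $U_m$ of $m$, contained in the tube, on which $\Phi_+$ has convex image, has connected fibres, and is open onto its image. In particular $U_m\cap\Phi^{-1}(0)\subset C$. So the components of $\Phi^{-1}(0)$ are open in it, and there are finitely many.

If $U_m$ and $U_{m'}$ meet at a point of $C$, then $\Phi_+(U_m\cap U_{m'})$ is a neighbourhood of $0$ in both images. Since $C$ is connected, all the sets $\Phi_+(U_m)$ with $m\in C$ have the same germ at $0$. So a finite union of the $U_m$ covering $C$, intersected with $\Phi^{-1}(B_\delta)$ for small $\delta$, satisfies 2 and 3.

To obtain 1, choose a compact invariant neighbourhood $K$ of $C$ inside this set. Decrease $\delta$ so that $|\Phi|>\delta$ on $\partial K$ and $\Delta\cap B_\delta\subset\Phi_+(\operatorname{int}K)$. Then take $U=\operatorname{int}K\cap\Phi^{-1}(B_\delta)$.

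Finally, the relative interior $\Delta^\circ$ of $\Delta$ lies in one open face of $\mathfrak t_+$, so $G\Delta^\circ$ is a submanifold. The map $\Phi$ takes the open set $U\cap\Phi_+^{-1}(\Delta^\circ)$ onto $G\Delta^\circ$. Regular values of this map are clean, and Sard's theorem gives 4. ∎

Fix $\xi\in\Delta$. Let $\mathcal O=G\cdot(-\xi)$, with the symplectic form for which the inclusion is a momentum map. The manifold $U\times\mathcal O$ satisfies (H1)–(H3), with the bundle $A\oplus T\mathcal O$ and the map
$$\Psi(m,\eta)=\Phi(m)+\eta.$$
The identity in (H3) holds on all of $U\times\mathcal O$, for all $X$.

**Lemma 4.5.** *At every local minimum of $|\Psi|$ we have $\Psi=0$.*

*Proof.* Let $(m,\eta)$ be a local minimum, and put $\lambda=\Phi(m)$ and $\beta=\lambda+\eta$. We use the standard description of the local minima of $\langle\lambda,\cdot\rangle$ on $\mathcal O$. They are the points $\eta'$ such that $\lambda$ and $-\eta'$ lie in a common closed Weyl chamber. They form one $G_\lambda$-orbit and are global minima. Thus $\beta\in\mathfrak g_\lambda$ and $|\beta|=|\Phi_+(m)-\xi|$.

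For $k\in G_\lambda$ near $1$ we have $\Psi(m,k\eta)=k\beta$, so $(m,k\eta)$ is also a local minimum. Hence $d\Psi^{k\beta}$ vanishes there, and (H3) gives $k\beta\in\mathfrak g_m$. By analyticity and connectedness of $G_\lambda$, the span $\mathfrak s$ of $G_\lambda\beta$ lies in $\mathfrak g_m$.

The space $\mathfrak s$ is an ideal of $\mathfrak g_\lambda$, and its orthogonal complement in $\mathfrak g_\lambda$ commutes with $\beta$. Since $G_m\subset G_\lambda$, it follows that $G_\lambda\beta=G_m\beta$. Hence $G_\lambda\eta=G_m\eta$.

Now $|\Psi|\ge|\beta|$ on an invariant neighbourhood of $(m,\eta)$. By the previous paragraph, this neighbourhood contains all minimizers of $|\Psi|$ on $\{m\}\times\mathcal O$. By compactness of $\mathcal O$, it also contains all minimizers on $\{m'\}\times\mathcal O$ for $m'$ near $m$. Therefore
$$|\Phi_+(m')-\xi|\ge|\Phi_+(m)-\xi|$$
for $m'$ near $m$. Since $\Phi_+$ is open onto the convex set $\Delta$, which contains $\xi$, we conclude that $\Phi_+(m)=\xi$. Thus $\beta=0$. ∎

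### 4.4 Proof of Theorem 4.1

Apply (I2) to $M$. For $\beta\ne0$, the first term in (7) is $2\pi|\beta|^2$, so (7) holds by Lemma 4.2(b). Hence
$$Q(M,L)^G=\sum_CQ_C^G,$$
where $Q_C$ is the index localized at the component $C$.

Fix $C$, and take $U$ and $\delta$ from Lemma 4.4. Over a small ball about $0$, the sets $U$ and $U_C$ coincide, so we may work with $U$. By property 2, the zero set of $\kappa$ in $U$ is $C$.

Let $\xi$ be a small clean value of $\Phi|_U$. After conjugation, $\xi\in\Delta$. Put $U_1=U\cap\Phi^{-1}(B_{\delta/2})$ and $N=U_1\times\mathcal O$, and pull $L$ back to $N$.

The untwisted Dolbeault operator of $\mathcal O$ has the trivial representation as its index. By (I1), $Q_C$ is therefore the index of $\operatorname{cl}(\zeta-(\kappa,0))$ on $N$. We deform this symbol in two steps.

First, replace $(\kappa,0)$ by $(\kappa,t\,\Phi(m)_{\mathcal O})$ for $0\le t\le1$. If this vector is orthogonal to the orbit, then pairing it with $\Phi(m)_N$ gives $\kappa=0$. So the symbol remains transversally elliptic.

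Second, use the vector fields associated with the maps $\Phi(m)+t\eta$ for $0\le t\le1$. Their first components are $\kappa+t\eta_M$. For small $\xi$ these do not vanish near the compact set $\partial U_1\times\mathcal O$. So the zeros stay in a compact subset of $N$, and this is again a homotopy of transversally elliptic symbols.

Thus $Q_C$ is the sum of the localized indices $Q_\beta$ of $(N,\Psi)$. By property 2, all stabilizer algebras in $N$ act trivially on $L$. For $\beta\ne0$, the inequality of Lemma 4.2(b) is strict, by Lemma 4.5. So (7) holds and $Q_\beta^G=0$.

It remains to consider
$$\Psi^{-1}(0)=G\times_{G_\xi}\big(U\cap\Phi^{-1}(\xi)\big).$$
This set is compact. It is a clean level, because under $U\times\mathcal O\cong G\times_{G_\xi}U$ we have $\Psi[g,m]=g(\Phi(m)-\xi)$. Lemma 4.3 now gives
$$Q_C^G=Q\big((U\cap\Phi^{-1}(\xi))/G_\xi,\,L\big).\qquad∎$$

## 5. Proof of Theorem B, and two extensions

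*Proof of (c).* By Theorem A(b) we may replace $M$ by $\widehat M$. So assume that $\mu$ is proper; the weights are now only locally constant. Choose collars as in Lemma 2.1.

Let $g:[0,1)\to(0,1)$ be smooth and nondecreasing, equal to $\epsilon$ near $0$, and equal to the identity on $[2\epsilon,1)$. Let $\psi:M\setminus Z\to M\setminus Z$ replace each collar coordinate $x_i$ by $\operatorname{sgn}(x_i)g(|x_i|)$. Put
$$\varpi=\psi^*\omega,\qquad\Phi=\mu\circ\psi.$$
In (3), this replaces $\log|x_i|$ by $\log g(|x_i|)$. So $\varpi$ and $\Phi$ extend smoothly to $M$, and (H2) holds. Moreover $\Phi-\mu$ takes values in $\mathfrak z$.

Let $R$ be the union of the closed $2\epsilon$-collars of the components with nonzero weight. By (3), $\Phi=\mu$ outside $R$. For small $\epsilon$, properness gives $|\mu|>1$ on $R\cap M^\circ$. Since $\psi$ preserves $R\setminus Z$, we also have $|\Phi|\ge1$ on $R$. Thus $\Phi^{-1}(B_1)=\mu^{-1}(B_1)$, and the two maps agree on this set. This gives (H3), and (H1) is the sequence (1).

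The points $m$ and $\psi(m)$ are joined by a path with constant stabilizer, so the weights on $L$ at these two points agree. By (K), each $X\in\mathfrak g_m$ acts on $L_m$ by $2\pi i\,\Phi^X(m)$ when $m\notin Z$. The same holds on $Z$ by continuity. Indeed, invariance of the $f_i$ makes $M^X$ transverse to every $Z_I$, so $M^X\setminus Z$ is dense in $M^X$. Theorem 4.1 now applies.

*Proof of (a).* By Theorem A(c), $G$ acts locally freely on $\hat\mu^{-1}(0)$. So $0$ is a regular value of $\hat\mu$. Take every $\xi_C=0$ in (c).

*Proof of (b).* By Theorem A(c), the action on $\hat\mu^{-1}(0)$ is free. On this set $b^*A=A_0\oplus\mathfrak g_{\mathbb C}$, as in the proof of Lemma 4.3. Since $b$ is $C^1$, the form $b^*\alpha$ descends to a continuous form on the closed manifold $\widehat M_0$. Its integral is the evaluation of $\operatorname{Td}(A_0)\operatorname{ch}(L)$ on the fundamental class, which is $Q(\widehat M_0,L)$. The complement of $M_0$ in $\widehat M_0$ is a union of hypersurfaces, so it has measure zero. Now apply (a). ∎

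**Corollary 5.1.** *Let $M$ be a closed, oriented, prequantized Hamiltonian log symplectic manifold. Suppose its simple normal crossing divisor consists of $r$ connected hypersurfaces, which need not have global defining functions. Then (2) defines an element $Q(M,L)\in R(G)[\frac12]$. It is $2^{-r}$ times a signed sum of quantizations of the components of a finite cover, to which Theorems A and B apply. If $G$ acts freely on $\mu^{-1}(0)$, the integral formula of Theorem B(b) holds for $M$ itself.*

*Proof.* The functions vanishing on $Z_i$ are the sections of an equivariant real line bundle. As in [LLSS], let $\widetilde M$ be the $2^r$-sheeted cover that parametrizes orientations of these $r$ bundles. The group $G$ acts on $\widetilde M$. The positive unit sections for invariant metrics are invariant defining functions, and the weights are constant.

Give each component of $\widetilde M$ the sign that compares its orientation from (1) with the pulled-back orientation. The signed sum of the integrals (2) is $2^r$ times the integral over $M$.

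In the free case, $\widetilde M_0\to M_0$ is a $2^r$-sheeted cover. Apply Theorem B(b) to the pullback of $\alpha$ on each component, sum with signs, and divide by $2^r$. ∎

For poles of order $k$, let $A$ be the kernel of $e(v,h)_i=h_if_i^k-df_i(v)$. This is the $b^k$-tangent bundle. Let $\omega$ be an invariant symplectic form on $A$, with momentum map
$$\mu=\bar\mu+\sum_i\Lambda_i(f_i).$$
Here $\bar\mu$ is the Kostant momentum map of an invariant Hermitian connection on $L$. Each $\Lambda_i(x)$ is a linear combination of $\log|x|,x^{-1},\dots,x^{1-k}$ with coefficients in $\mathfrak z$, multiplied by a cutoff equal to $1$ near $0$. The cutoff is such that $\Lambda_i(f_i)$ is supported in an invariant tubular neighbourhood of $Z_i$.

The two hypotheses below are modelled on the odd leading type and convexity hypotheses of [H].

**Corollary 5.2.** *Suppose that the leading term of each nonzero $\Lambda_i$ is $-c_i\log|x|$ or $c_ix^{-2l}$. Suppose also that these vectors $c_i$ lie in a common open half-space whenever the corresponding hypersurfaces have a common point. Then Theorem B(c) holds with $\widehat M=M$ and with $b^k$-symplectic reduced orbifolds. No assumption on the action on $\mu^{-1}(0)$ is needed.*

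*Proof.* Let $\mathfrak z_i$ be the span of the coefficients of $\Lambda_i$. Suppose $X$ fixes a point of $Z_i$. The manifold $M^X$ is transverse to all the $Z_I$, and $\mu^X$ is locally constant on $M^X\setminus Z$. So $\langle\Lambda_i(x),X\rangle$ is bounded as $x\to0$, which means that $X\perp\mathfrak z_i$. Thus $\mathfrak z_i$ is orthogonal to all stabilizers in the tubular neighbourhood of $Z_i$.

For each $c\in\mathfrak z_i$ there is therefore an invariant one-form $\theta_c$ on that neighbourhood with $\theta_c(X_M)=\langle c,X\rangle$. To construct it, pull it back from $G/G_m$ in each tube and use an invariant partition of unity.

Let $0\le\chi\le1$ be supported in $[-1,1]$ and equal to $1$ near $0$. Put
$$\widetilde\Lambda_i(x)=\big(1-\chi(x/\epsilon)\big)\Lambda_i(x)+\chi(x/\epsilon)\Lambda_i(\epsilon),\qquad\Phi=\bar\mu+\sum_i\widetilde\Lambda_i(f_i).$$
Combining the forms $\theta_c$ gives an invariant one-form $\theta$ with $\theta(X_M)=\Phi^X-\bar\mu^X$. So (H2) holds for the Chern form of $L$ plus $d\theta$. The condition on $L$ in Theorem 4.1 holds as well, since $\theta(X_M)$ vanishes on $M^X$.

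Fix $\epsilon_0$ such that a family of the sets $\{|f_i|\le\epsilon_0\}$ has a common point only if the corresponding $Z_i$ do. Consider a point where $|f_i|\le\epsilon$ for some $i$ with $\Lambda_i\ne0$. Let $I=\{j:\Lambda_j\ne0,\ |f_j|\le\epsilon_0\}$. Choose a unit vector $Y_I$, depending only on $I$, with $\langle c_j,Y_I\rangle>0$ for $j\in I$.

For $j\in I$, the function $\langle\Lambda_j(x),Y_I\rangle$ is bounded below and tends to $+\infty$ as $x\to0$. The remaining terms are uniformly bounded. So for small $\epsilon$, both $|\Phi|$ and $|\mu|$ (where defined) exceed $1$ at all such points. Elsewhere $\Phi=\mu$. Since $\Phi-\mu$ is central, (H3) holds, and Theorem 4.1 applies. ∎

## 6. Examples

**Example 6.1 (a noncompact quotient).** Take two log symplectic spheres as in [LLSS], each with one singular circle. Let their momentum maps $\mu_1,\mu_2$ tend to $+\infty$ at these circles and take the integer values $p_1<p_2$ and $q_1<q_2$ at the poles. Assume $p_i\ne q_j$ for all $i,j$. Let the circle act on the product with momentum map $\mu_1-\mu_2$, which is not proper. Then
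$$Q(M,L)=(t^{p_1}+\dots+t^{p_2-1})(t^{-q_1}+\dots+t^{-q_2+1}).$$

The reduced space $M_0$ consists of four open discs, and $\widehat M_0$ joins them in pairs into two log symplectic spheres. Their total Riemann–Roch number is
$$-\sum_{i,j}(-1)^{i+j}\max(p_i,q_j).$$
This is the number of integers in $[p_1,p_2)\cap[q_1,q_2)$, which is the constant term of $Q(M,L)$.

**Example 6.2 (one shift is not enough).** On the unit sphere, take $f_1=z-\frac12$, $f_2=z+\frac12$, and
$$\mu=\log\left|\frac{z+1/2}{z-1/2}\right|-z\log3,\qquad\omega=\frac{d\theta\wedge d\mu}{2\pi}.$$
The form is log symplectic, because $(z^2-\frac14)\mu'=-1-(z^2-\frac14)\log3<0$. The map $\mu$ is proper and vanishes at both poles, so the trivial bundle is prequantum. The fixed point formula gives
$$Q(M,L)=\frac1{1-t}+\frac1{1-t^{-1}}=1.$$

The two caps are positively oriented and map onto $[0,\infty)$ and $(-\infty,0]$. The band between them is negatively oriented and maps onto $\mathbb R$. Every $\xi\ne0$ is a regular value, and its reduced space consists of two oppositely oriented points. So every common nonzero shift gives $0$ instead of $1$.

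The remark on singular levels in [LLSS] must therefore be read componentwise. The three components of $\mu^{-1}(0)$ are the two poles and the equator, and Theorem B(c) gives $1+1-1=1$.
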